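# The ℓ-adic ε-factorization fails in higher dimension

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $M$ be a smooth projective variety over a finite field $k$ of characteristic $p$, and let $F$ be a constructible complex on $M$ with coefficients in $\Lambda=\bar{\mathbb F}_\ell$, $\ell\ne p$. Set
$$d(F):=\det(\mathrm{Fr},R\Gamma(M_{\bar k},F))\in\Lambda^\times .$$
When $M$ is a curve, the product formula of Deligne and Laumon ([D1], [L]) expresses $d(F)$ through local constants attached to a meromorphic 1-form.

In [B1] Beilinson proved a topological version of that formula in every dimension. If a 1-form avoids the micro-support of a sheaf outside a closed subset $Y$, then the determinant of the cohomology, and even its class in the $K$-theory spectrum, can be computed in any neighborhood of $Y$. He asked for an $\ell$-adic counterpart ([B1] 0.2). The singular support $SS(F)\subset T^*M$ of an étale sheaf has since been constructed [B2], so the question has a precise meaning. Any such counterpart would imply the following.

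$(*)$ *Let $Y\subset M$ be closed, and let $\nu$ be a 1-form on $M\smallsetminus Y$. Suppose that $\nu$ avoids $SS(F)$ and $SS(F')$, and that $F$, $F'$ become isomorphic on an étale neighborhood of $Y$. Then $d(F)=d(F')$.*

Here an étale neighborhood of $Y$ is an étale map $M'\to M$ which is an isomorphism over $Y$. For curves, $(*)$ follows from the product formula. We show that it is false in general, already for rank one sheaves on a surface in $M$ and a form with a single characteristic point.

**Theorem.** *Let $p$ be an odd prime and $\ell\neq p$. There exist a smooth projective variety $M$ over a finite field of characteristic $p$, a closed surface $X\subset M$, a 1-form $\nu$ on an open subset $U\supset X$, a closed point $z\in X$, and perverse sheaves $F,F'$ supported on $X$, such that:*

*(a) $\nu$ meets each of $SS(F)$ and $SS(F')$ only over $z$, and transversally;*

*(b) $F$ and $F'$ are isomorphic on the henselization of $M$ at $z$;*

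*(c) $d(F)/d(F')$ is a primitive $p$th root of unity.*

Both sheaves vanish near $M\smallsetminus U$, so this contradicts $(*)$ for $Y=\{z\}\cup(M\smallsetminus U)$.

*Idea of the construction.* We find a surface with an Artin–Schreier sheaf $L$, wildly ramified along a curve $D$, and a line of forms $\nu_\tau$, none of which is characteristic anywhere on $D$. A local theory would make the product of the values of $L$ at the zeros of $\nu_\tau$ independent of $\tau$, since the cohomology does not involve $\tau$. But as $\tau\to\infty$ the zeros run into $D$, and this product turns out to be wildly ramified in $\tau$. The forms are not closed, which is possible on a proper variety in characteristic $p$. To pass to the theorem, we arrange that the zeros form a single Galois orbit.

*Remarks.* (i) The sheaves come from characters of finite order prime to $\ell$, so they lift to $\bar{\mathbb Z}_\ell$. For the lifts the ratio in (c) is still different from 1. So $(*)$ fails with $\ell$-adic coefficients too.

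(ii) It follows that the factorizations (0.1.1) and (0.1.2) of [B1] have no Frobenius-equivariant étale analogue valid for all forms. Since $F$ and $F'$ share the same $M$ and $\nu$, it does not help to let the local factors depend on an additive character, or on any other datum independent of the sheaf.

(iii) I do not treat $p=2$, and I do not know whether $(*)$ holds for closed forms.

**0.2.** The known results in higher dimension pointed the other way. Saito [S] proved the étale Dubson–Kashiwara formula, which localizes the Euler characteristic. Abe [A] constructed the characteristic cycle by homotopical methods modeled on [B1]. Patel [P] and Groechenig [Gr] developed the de Rham ε-factorization in characteristic zero. Umezaki, Yang and Zhao [UYZ] computed the change of $d(F)$ under a twist by a local system. Guignard [Gu] proved an exact product formula whose local terms are built from iterated vanishing cycles rather than from a 1-form.

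The closest work is that of Takeuchi. In [T1] he constructs a cycle on $SS(F)$, of étale local nature, which computes the $\ell$-adic determinant modulo roots of unity. In [T2] he determines the remaining root of unity for the constant sheaf at an isolated singularity of a function. Our theorem shows that, for general sheaves and forms, this ambiguity cannot be removed entirely.

The proof uses two borrowed devices. The covers in 3.1 are a variant of Mumford's construction of non-closed regular forms [M]. The computation of the monodromy group in 4.2 follows the classical pattern of [H].

**0.3.** *The contents.* In §1 we recall the facts about singular supports that we need. In §2 we construct the local model, where the phenomenon takes place. Section 3 contains two lemmas on differential forms, and §4 proves the theorem.

*Notation.* Until 4.4 all varieties are over $\bar k=\bar{\mathbb F}_p$, with $p$ odd. A regular form on a singular variety is a section of the sheaf $\Omega$ of Kähler differentials. We fix an embedding $\psi:\mathbb Z/p\to\Lambda^\times$, and $L_\psi(h)$ is the rank one sheaf defined by the torsor $w^p-w=h$. Every sheaf below is defined over a finite subfield of $\Lambda$.

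## 1. A microlocal reminder

**1.1.** Let $F$ be a constructible complex on a smooth connected variety $M$.

(i) ([B2] 1.3, 1.4, 2.1, 2.5.) $SS(F)$ is closed and conical, and all its components have dimension $\dim M$. It commutes with étale pull-back. For a closed embedding $i:M\to M_1$ of smooth varieties, $SS(i_*F)$ is the preimage of $SS(F)$ in $T^*M_1|_M$. The singular support of a non-zero local system is the zero section. A function whose differential avoids $SS(F)$ is locally acyclic for $F$.

(ii) ([S] 5.9, 5.14.) There is a cycle $CC(F)$ supported on $SS(F)$ such that, if $df$ meets $SS(F)$ at most over a point $v$, then
$$-\dim\mathrm{tot}\,\Phi_v(F,f)=(CC(F),df)_v .$$
If $F$ is perverse, the support of $CC(F)$ equals $SS(F)$. Where $F$ is a perverse rank one local system on a smooth subvariety $X$, one has $CC(F)=[T^*_XM]$.

(iii) ([S] 7.13.) If $M$ is projective, then $\chi(M,F)$ is the intersection number of $CC(F)$ with the zero section.

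(iv) On the plane with coordinates $\phi,t$, extend $L_\psi(\phi/t^p)$ by zero across $t=0$. Its singular support is the union of the zero section and the line bundle on $t=0$ spanned by $d\phi$. This is the case of strongly non-degenerate ramification with characteristic form $\pm d\phi/t^p$; see [S] 7.14 and [Y].

**1.2.** For a finite étale map $Z\to T$ and a rank one local system $L$ on $Z$, the norm $\mathrm{Nm}\,L$ is the local system on $T$ whose geometric fibers are the tensor products $\bigotimes L_z$. One has $\mathrm{Nm}\,L_\psi(h)=L_\psi(\mathrm{Tr}\,h)$.

We use Chebotarev's theorem in the following form [La]. Given a geometrically connected Galois étale cover of a smooth variety over a finite field, every conjugacy class of the Galois group is the Frobenius class of a rational point over any sufficiently large extension.

## 2. The local model

**2.1.** Set $m=(p-1)/2$ and $P=x(x-1)(x-\lambda)$. Write
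$$P^m/x^p=P_++H/x+P_-,$$
where $P_+$ is a polynomial in $x$, and $P_-$ involves only the powers $x^{-i}$ with $i\geq 2$. Here $H=(-1)^m\sum_i\binom mi^2\lambda^i$ is the Hasse polynomial. Its roots are simple and differ from $0$ and $1$ [I].

Let $B$ be the smooth projective curve with function field $\bar k(\lambda^{1/2},t)$, where $t^{p-1}=H$. At every zero of $t$, the function $t$ is a local parameter and $d\lambda$ is a unit times $t^{p-2}dt$.

Let $W\to B$ be the Weierstrass family $y^2=P$, with zero section $O$. Its fibers over the zeros of $t$ are the supersingular ones. Set
$$\phi_1=yP_+,\qquad \phi_2=-yP_-,\qquad h_i=\phi_i/t^p,\qquad g=y/(xt).$$
Near $\lambda=\infty$ we define $W$ using the variables $1/\lambda$, $x/\lambda$, $y/\lambda^{3/2}$, $t/\lambda^{1/2}$. They satisfy the same equations, and $h_i$, $g$ are given in them by the same formulas.

One has $(y/x)^p=\phi_1-\phi_2+Hy/x$, hence
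$$h_1-h_2=g^p-g. \tag{2.1.1}$$
Away from the supersingular fibers, $h_1$ is regular off $O$, $h_2$ is regular off $x=0$, and $g$ is regular off both. So the sheaves $L_\psi(h_i)$ glue to a rank one local system $L$ on the complement of the supersingular fibers.

The restriction of $L$ to the geometric generic fiber is non-trivial. Indeed, $g$ has a simple pole at $O$, so its class in $H^1(\mathcal O)$ is non-zero. Therefore this restriction has no cohomology, and the same is true for $L^{-1}$.

**Lemma.** *On a supersingular fiber, $d\phi_1=d\phi_2$ is a nowhere vanishing regular form.*

*Proof.* On that fiber $(y/x)^p=\phi_1-\phi_2$. So $d\phi_1=d\phi_2$, and this form is regular everywhere. If it were zero, then $\phi_1^{1/p}=y/x+\phi_2^{1/p}$ would be a function on an elliptic curve with a single simple pole. ∎

Thus $(\phi_1,t)$ are étale coordinates along a supersingular fiber off $O$. At its point on $O$, the functions $s:=\phi_2$ and $t$ are coordinates, $O$ is given by $s=0$, and $h_2=s/t^p$.

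**2.2.** Let $X_1$ be obtained from $W$ by blowing up the ideal $(s,t^p)$ at each of these points, and by resolving the singularities of $W$ over $\lambda=0,1,\infty$. Let $D\subset X_1$ be the strict transform of the union of the supersingular fibers.

Each component of $D$ contains one singular point of $X_1$, which we call its *node*. Near the node the surface is given by
$$s\sigma=t^p,$$
and $D$ is the curve $\sigma=t=0$. Let $C$ be the exceptional curve through the node. Then $C\smallsetminus D$ is the affine line with coordinate $\sigma^{-1}$, and $(t,\sigma^{-1})$ are coordinates on $X_1$ along it. Since $h_2=\sigma^{-1}$, *the sheaf $L$ extends to a local system on the smooth surface $X_1\smallsetminus D$.*

Consider the rational 1-forms
$$\omega=\frac1{2y}\Big(dx-\frac{x(x-1)}{\lambda(\lambda-1)}\,d\lambda\Big),\qquad \delta=t^2\omega .$$
Along a supersingular fiber, $\omega$ is regular off $O$. Indeed, near $x=e\in\{0,1,\lambda\}$ the bracket is $d(x-e)$ plus a multiple of $x-e$, and $x-e$ is a unit times $y^2$. The restriction of $\omega$ to the fiber vanishes nowhere.

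Along $O$, the form $dx/2y$ is regular and $x(x-1)/2y$ has a simple pole. Since $t^2d\lambda$ is a unit times $t^pdt$, near a node we get
$$\delta=t^2(a\,ds+a'dt)+\kappa(t)\,\sigma\,dt, \tag{2.2.1}$$
where $a$ and $\kappa$ are units and $a'$ is regular. Therefore *$\delta$ is regular near $D$ and vanishes at every point of $D$.* It is not closed, since $d\delta=\kappa\,d\sigma\wedge dt$ along $C$.

The curve $D$ can be contracted. Replace the coordinates $x,y$ by $t^{2p}x,\ t^{3p}y$ near the zeros of $t$. This gives another Weierstrass model, with cuspidal fibers at these points. Let $\bar X_1$ be this model, resolved over $\lambda=0,1,\infty$ as before.

Near a node, the new coordinates are units times $\sigma^2$ and $\sigma^3$, and their ratio is a unit times $\sigma^{-1}$. Hence we have a morphism $X_1\to\bar X_1$ that sends each component of $D$ to a cusp and is an isomorphism off $D$. Let $\Sigma\subset\bar X_1$ be the image of $D$.

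We say that a surface $X$ is *admissible* if $X=\bar X\times_{\bar X_1}X_1$, where $\bar X\to \bar X_1$ is a map from a projective surface which is étale at all points over $\Sigma$, and $\bar X$ is smooth at all other points. We keep the notation $D,\Sigma,L,\delta,t$ for the pull-backs. Let $j:X\smallsetminus D\to X$ be the embedding. The components of $D$ are indexed by $\Sigma\subset \bar X$, and each maps isomorphically onto its image in $X_1$.

**2.3. Proposition.** *Let $X$ be admissible and embedded as a closed subvariety in a smooth variety $M$. Set $F=j_!L^{\pm1}[2]$. Then $F$ is perverse. If $v\in D$, and the restriction of $\xi\in T^*_vM$ to $T_vX$ is a non-zero multiple of $dt$, then $\xi\notin SS(F)$.*

*Proof.* Locally $D$ is the zero set of one function, namely $t$ or $\sigma$. So $j$ is affine and $F$ is perverse.

Near $v$, the surface $X$ lies in a smooth subvariety of $M$ of dimension $\dim T_vX$. By 1.1(i) we can replace $M$ by that subvariety. If $v$ is not a node, then $M=X$ and $L=L_\psi(\phi_1/t^p)$, and we apply 1.1(iv).

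Suppose $v$ is a node. By étale invariance we can assume that $X$ is an open part of $X_1$, given by $s\sigma=t^p$ in a threefold with étale coordinates $s,\sigma,t$. We claim that $SS(F)$ lies in the subbundle $\langle ds,d\sigma\rangle$.

This holds away from $v$. Indeed, the conormal bundle of $X$ is spanned by $\sigma\,ds+s\,d\sigma$, and along $D$ one adds $ds$ by 1.1(iv). All components of $SS(F)$ have dimension 3. So it remains to show that $T^*_vM$ is not one of them.

Consider the vanishing cycles of $F$ for the proper map $X_1\to B$, along the fiber through $v$. They are zero at the other points of $D$, where $dt\notin SS(F)$. They are zero on $C\smallsetminus D$, where $t$ is smooth and $L$ is a local system.

The geometric generic fiber has no cohomology by 2.1. Neither does the special fiber, since there $F$ is, up to shift, the extension by zero of $L_\psi(\pm\sigma^{-1})$ from the affine line $C\smallsetminus D$. By proper base change, $\Phi_v(F,t)=0$.

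The only possible component of $SS(F)$ that meets $dt$ is $T^*_vM$. By the formula in 1.1(ii), its multiplicity in $CC(F)$ is zero. Since $F$ is perverse, it is not a component of $SS(F)$. ∎

**2.4.** Set $N=2p+5$ and $K=\bar k((\epsilon))$. Let $X$ be admissible, and let $D_0$ be a component of $D$, with ideal $I$. Suppose $\beta$ is a regular form near $D_0$ such that
$$\beta\equiv c(t)\,dt \pmod{I^N\Omega},\qquad c(0)\neq0. \tag{2.4.1}$$

**Proposition.** *The form $\delta+\epsilon\beta$ has exactly $p+2$ zeros in $(X\smallsetminus D)(\bar K)$ that specialize to $D_0$, counted with multiplicity. They all specialize to the node, and at each of them*
$$h_2=-\frac{\kappa(0)}{c(0)}\,\epsilon^{-1}+O(1).$$

*Proof.* Near a point of $D_0$ other than the node, the coefficient of $d\phi_1$ in $\delta+\epsilon\beta$ is a unit times $t^2$. So there are no zeros off $D$ specializing to such a point.

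At the node $I=(t,\sigma)$, and $\beta=c\,dt+b_1ds+b_2d\sigma+b_3dt$ with $b_i\in I^N$. Off $D$ one has $\sigma\neq0$ and $ds=-t^p\sigma^{-2}d\sigma$. By (2.2.1), the zeros are given by the equations
$$(at^2+\epsilon b_1)\,t^p=\epsilon b_2\sigma^2,\qquad \kappa\sigma+a't^2+\epsilon(c+b_3)=0. \tag{2.4.2}$$

Take a solution that specializes to the node. Suppose $|t|\geq|\sigma|^2$. Then $t\neq0$ and $|b_i|\le|t|^{N/2}$. The first equation gives $|t|^{p+2}\le|t|^{N/2}$, which is impossible since $N/2>p+2$.

Thus $|t|<|\sigma|^2$. The second equation now shows that $|\sigma|=|\epsilon|$ and $\kappa(0)\sigma+c(0)\epsilon=O(\epsilon^3)$. This gives the formula for $h_2=\sigma^{-1}$.

To count the solutions, put $t=\epsilon^2t'$, $\sigma=\epsilon\sigma'$, and $\sigma'_0=-c(0)/\kappa(0)$. By the above, our zeros are the solutions in the open polydisc
$$|t'|<1,\qquad |\sigma'-\sigma_0'|<1 .$$
Every point of this polydisc specializes to the node, since $s=\epsilon^{2p-1}t'^p/\sigma'$.

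Divide the equations (2.4.2) by $\epsilon^{2p+4}$ and $\epsilon$ respectively. They become elements of $\bar k[[\epsilon,t',\sigma'-\sigma'_0]]$. Modulo $\epsilon$, these are non-zero constant multiples of $t'^{\,p+2}$ and $\sigma'-\sigma'_0$. So they define a finite flat $\bar k[[\epsilon]]$-scheme of degree $p+2$. ∎

*Remark.* The restriction to $C$ of a function regular near $D_0$ is a series in $\sigma^2$ and $\sigma^3$. The form $\delta$ supplies the missing first power of $\sigma$, and this is the source of the pole above.

## 3. Two lemmas on differential forms

The form $\delta$ has poles away from $D$, and it lives on a singular surface. We remove both defects.

**3.1. Lemma.** *There is an irreducible admissible surface $X_2$, generically étale over $X_1$, on which $\delta$ is regular.*

*Proof.* The polar curves of $\delta$ do not meet $D$. So there are a very ample line bundle $\mathcal A$ on $\bar X_1$ and a section $A$, non-zero at the points of $\Sigma$, such that $A\delta$ is regular off $\Sigma$.

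Choose sections $G_1,\ldots,G_r$ of $\mathcal A^{p}$ whose differentials generate $\Omega\otimes\mathcal A^p$. For example, take all the products $u^{p-1}u'$ with $u,u'$ in a basis of $H^0(\mathcal A)$. The equations
$$w_i^p-A^{p-1}w_i=G_i$$
define a finite flat cover of $\bar X_1$ inside the total space of $\mathcal A^{\oplus r}$. It is étale where $A\neq0$. In a local trivialization of $\mathcal A$, one has on this cover
$$dG_i=A^{p-2}(w_i\,dA-A\,dw_i).$$
Since $p\geq3$, the pull-back of every regular form is divisible by $A$. Hence $\delta$ becomes regular off $\Sigma$.

Let $\bar X_2$ be an irreducible component of the cover, with its singularities over $A=0$ resolved. Set $X_2=\bar X_2\times_{\bar X_1}X_1$. ∎

**3.2. Lemma.** *Let $X$ be a projective surface with finitely many singular points, and let $\alpha$ be a regular 1-form on $X$. There are a smooth projective variety $M\supset X$ and a 1-form on a neighborhood of $X$ in $M$ that restricts to $\alpha$.*

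*Proof.* Embed $X$ in a projective space $\mathbb P$. For $e$ large, the map $H^0(\Omega_{\mathbb P}(e))\to H^0(\Omega_X(e))$ is surjective. Choose a form $G$ of degree $e$ that cuts $X$ transversally in a smooth curve $\Gamma$ avoiding the singular points. Choose a lift $\tilde\alpha\in H^0(\Omega_{\mathbb P}(e))$ of $G\alpha$.

Blow up $\Gamma$ in $\mathbb P$, and then blow up the copy of $\Gamma$ in the strict transform of $X$. The result $M$ is smooth and projective, and the strict transform of $X$ in it is isomorphic to $X$. We claim that $\tilde\alpha/G$ is the required form. This is clear off $\Gamma$.

Near a point of $\Gamma$, let $f_i$ be transversal local equations of $X$ in $\mathbb P$, and let $\alpha'$ be a local lift of $\alpha$. Then
$$\tilde\alpha=G\alpha'+\sum_i(f_i\xi_i+u_i\,df_i)$$
for some regular forms $\xi_i$ and functions $u_i$. Near $X$ in $M$, the functions $f_i'=f_i/G^2$ are regular and vanish on $X$. Therefore
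$$f_i/G=Gf_i',\qquad df_i/G=G\,df'_i+2f_i'\,dG$$
are regular there and restrict to zero on $X$. ∎

## 4. The failure of the ε-factorization

**4.1.** Fix $X_2$ as in 3.1. Fix an elliptic curve $E$ with a non-zero invariant form $\omega_E$. For $\tau\in\mathbb G_m$ set
$$\nu_\tau=\omega_E+\tau\delta .$$
This is a regular form on $X_2\times E$, and it vanishes nowhere on the smooth irreducible threefold $V=(X_2\smallsetminus D)\times E$. Our surface will be a hypersurface in $X_2\times E$ with prescribed behavior near $D$.

For each $\xi\in\Sigma\subset\bar X_2$, let $\kappa_\xi$ be the constant $\kappa(0)$ of (2.2.1) at the corresponding node. Choose nine points $e_{\xi1},\ldots,e_{\xi9}\in E(\bar k[[t]])$ with distinct reductions and with sum zero. Write $e_{\xi i}^*\omega_E=c_{\xi i}(t)\,dt$. The constants $c_{\xi i}(0)$ can be prescribed arbitrarily, subject to $\sum_ic_{\xi i}(0)=0$. We choose them all non-zero and such that
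$$\gamma:=\sum_{\xi,i}\frac{\kappa_\xi}{c_{\xi i}(0)}\neq0. \tag{4.1.1}$$

Let $\mathcal B$ be a sufficiently high power of a very ample line bundle on $\bar X_2$. Set $\mathcal N=\mathcal B\boxtimes\mathcal O_E(9\cdot0)$, and let $\mathfrak m$ be the ideal of $\Sigma$. Since the $e_{\xi i}$ have sum zero, there is a section of $\mathcal N/\mathfrak m^{N+1}\mathcal N$ whose divisor over the thickening of $\xi$ is $\sum_i[e_{\xi i}(t)]$. Fix one, and let $Q$ be the set of its lifts to global sections of $\mathcal N$.

Then $Q$ is a non-empty affine space under $H^0(\mathfrak m^{N+1}\mathcal B)\otimes H^0(\mathcal O_E(9\cdot 0))$. Each of the two factors separates 3-jets at any two points, of $\bar X_2\smallsetminus\Sigma$ and of $E$ respectively. Hence:

(4.1.2) *The 3-jets of $f\in Q$ at any two distinct points of $V$ can be prescribed arbitrarily.*

For $f\in Q$, let $X_f\subset X_2\times E$ be the hypersurface $f=0$. Near $D$ it is étale over $X_2$, with nine sheets. On the sheet $(\xi,i)$, the form $\omega_E$ satisfies (2.4.1) with $c=c_{\xi i}$. In particular,

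(4.1.3) *at every point of $D\subset X_f$, the value of $\nu_\tau|_{X_f}$ is a non-zero multiple of $dt$.*

Let $Q^\circ\subset Q$ be the open subset where $X_f\smallsetminus D$ is smooth. For $f\in Q^\circ$ the surface $X_f$ is admissible.

**4.2.** Set $T=Q\times\mathbb G_m$. Define $Z\subset V\times T$ by the equations $f=0$ and $df\wedge\nu_\tau=0$. For $f\in Q^\circ$, the fiber of $Z$ over $(f,\tau)$ is the zero scheme of $\nu_\tau$ on $X_f\smallsetminus D$.

**Proposition.** *The scheme $Z$ is smooth and irreducible, and $Z\to T$ is proper and generically étale, of some degree $n\geq2$. Its monodromy group is 2-transitive. There is a point $b\in Q^\circ\times\mathbb G_m$ whose fiber consists of one point of length 2 and $n-2$ reduced points.*

*Proof.* (a) Since $\nu_\tau$ vanishes nowhere on $V$, the equations of $Z$ are three independent linear conditions on the 1-jet of $f$. By (4.1.2), $Z$ is an affine bundle over $V\times\mathbb G_m$. Likewise, the complement of the diagonal in $Z\times_TZ$ is an affine bundle over $(V^2\smallsetminus\Delta)\times\mathbb G_m$. Both are smooth and irreducible of dimension $\dim T$. This gives 2-transitivity, once we know that $Z\to T$ is generically étale.

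(b) Near any point of $D$, the surface $X_1$ has a derivation $\partial_t$ with $\partial_t(t)=1$. At a node it is the one that kills $s$ and $\sigma$. It lifts to the universal hypersurface near $D$, which is étale over $X_1\times T$. By (4.1.3), the function $\nu_\tau(\partial_t)$ is invertible along $D$. So $Z$ is closed in $X_2\times E\times T$, and hence proper over $T$.

(c) Fix $\tau$ and $v\in V$. Choose coordinates $u_1,u_2,u_3$ centered at $v$ such that $\nu_\tau(v)=du_3$. Consider a hypersurface $u_3=q(u_1,u_2)$, with $q$ vanishing to order two. On it write $\nu_\tau=A_1du_1+A_2du_2$.

Since $p$ is odd, the Hessian of $q$ is an arbitrary symmetric matrix. So the matrix $J=(\partial_jA_i)(v)$ is arbitrary, subject to
$$J_{21}-J_{12}=r,\qquad r:=d\nu_\tau(\partial_1,\partial_2)(v).$$
We can make $J$ invertible, and then $v$ is a reduced zero. Thus $Z\to T$ is generically étale.

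The form $\nu_\tau\wedge d\nu_\tau=\tau\,\omega_E\wedge d\delta$ is non-zero, so $r\neq0$ for a general $v$. For such $v$, take $J_{11}=J_{12}=0$, $J_{21}=r$, $J_{22}=1$. Then $A_2=0$ is a smooth curve with parameter $u_2$, and $A_1$ has no linear part. Adding $c\,u_1u_2^2$ to $q$ changes $A_1$ by $c\,u_2^2$, modulo terms of order three. So for a suitable constant $c$, the zero at $v$ has length 2. This property depends only on the 3-jet of the equation.

(d) Let $Q'\subset Q$ be the affine subspace of those $f$ that have this 3-jet at $v$. By (4.1.2), the part of $Z$ over $Q'\times\{\tau\}$ lying over $V\smallsetminus\{v\}$ is irreducible of dimension $\dim Q'$.

The locus in it where $df=0$, or where the zero is not reduced, is closed. It is a proper subset by (4.1.2) and (c), so it does not dominate $Q'$. Every singular point of $X_f\smallsetminus D$ lies in $Z$. Hence a general $f\in Q'$ lies in $Q^\circ$ and has only reduced zeros other than $v$.

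Set $b=(f,\tau)$. Near $b$, the map $Z\to T$ is finite. It is flat there, because both schemes are smooth of the same dimension. So its fiber over $b$ has length $n$. ∎

**4.3.** Let $T^\circ\subset Q^\circ\times\mathbb G_m$ be the dense open subset over which $Z$ is étale. We have two rank one local systems on $T^\circ$.

The first is $\mathcal M:=\mathrm{Nm}_{Z/T}L$. The second is the pull-back of the local system $\mathcal R$ on $Q^\circ$ whose fiber at $f$ is
$$\det R\Gamma(X_f,j_!L)\otimes\det R\Gamma(X_f,j_!L^{-1})^{-1}.$$
To see that $\mathcal R$ is a local system, note that the proper family $(X_f,j_!L^{\pm1})$ is universally locally acyclic over $Q^\circ$. Off $D$ it is a smooth family carrying a local system. Near $D$ it is étale over a constant family, and [D2] 2.16 applies.

Set $\mathcal K=\mathcal R\otimes\mathcal M^{-2}$. The cover $Z$ and the sheaf $\mathcal K$ define a homomorphism $\pi_1(T^\circ)\to S_n\times\Lambda^\times$. Let $G$ be its image, which is a finite group.

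**Proposition.** *The group $G$ contains $S_n\times\mu_p$.*

*Proof.* Consider the strict henselization of $T$ at the point $b$ from 4.2. Over it, $Z$ is the disjoint union of $n-2$ sections and one regular local scheme of degree 2. So the Galois group of its generic point acts on the fiber of $Z$ through a transposition.

This Galois group acts trivially on $\mathcal R$, which is a local system near $b$. It acts trivially on $\mathcal M$, since $L$ is constant on each of these strictly local pieces of $Z$. Thus $G$ contains a transposition paired with $1\in\Lambda^\times$. By 2-transitivity it contains all transpositions paired with $1$, so $G\supset S_n\times\{1\}$.

It remains to show that the order of $\mathcal K$ is divisible by $p$. Choose $f\in Q^\circ$ such that the line $\{f\}\times\mathbb G_m$ meets $T^\circ$. On this line $\mathcal R$ is constant. We compute $\mathcal M$ on the punctured disc $\operatorname{Spec}K$ at $\tau=\infty$, with $\epsilon=\tau^{-1}$.

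Over $K$, the scheme $Z$ is the zero scheme of $\delta+\epsilon\,\omega_E$ on $X_f\smallsetminus D$. At a zero that specializes to a point off $D$, the sheaf $L$ is unramified, hence trivial. The other zeros are described in 2.4. There are $p+2$ of them for each sheet $(\xi,i)$, and $L=L_\psi(h_2)$ at all of them. The sum of the values of $h_2$ at these zeros is
$$-(p+2)\,\gamma\,\epsilon^{-1}+O(1).$$
By 1.2, $\mathcal M|_{\operatorname{Spec}K}\simeq L_\psi(-2\gamma\epsilon^{-1})$. Since $p$ is odd and $\gamma\neq0$ by (4.1.1), both this sheaf and its square have order $p$. So the restriction of $\mathcal K$ to $\operatorname{Spec}K$ has order $p$. ∎

**4.4.** *Proof of the theorem.* Apply 3.2 to $(X_2,\delta)$. We get a smooth projective variety $M_2\supset X_2$ and an extension of $\delta$ to a neighborhood $U_2$ of $X_2$. Set $M=M_2\times E$ and $U=U_2\times E$. The forms $\nu_\tau$ are now defined on $U$.

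All our data descend to a finite field. After enlarging it, we can assume that the arithmetic monodromy group of $(Z,\mathcal K)$ equals $G$. Fix a primitive $p$th root of unity $\zeta$. By 4.3 and 1.2, there are a finite field $k$ and a point $(f,\tau)\in T^\circ(k)$ whose Frobenius acts on the fiber of $Z$ as an $n$-cycle, and on the fiber of $\mathcal K$ as $\zeta$.

Set $X=X_f$ and $\nu=\nu_\tau$. The zero scheme of $\nu$ on $X\smallsetminus D$ is then a single reduced closed point $z$, of degree $n$ over $k$. Let $\mu$ be the scalar by which $\mathrm{Fr}_z$ acts on the stalk of $L$. It is also the scalar by which $\mathrm{Fr}$ acts on the fiber of $\mathcal M$ at $(f,\tau)$.

Choose $\theta\in\Lambda^\times$ with $\theta^n=\mu^2$. Let $\Lambda_\theta$ be the rank one sheaf on $\operatorname{Spec}k$ on which $\mathrm{Fr}$ acts as $\theta$. Set
$$F=j_!L[2],\qquad F'=j_!L^{-1}[2]\otimes\Lambda_\theta .$$
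These are perverse sheaves on $M$ by 2.3. We check the three assertions.

(a) Over $D$, the form $\nu$ avoids both singular supports, by 2.3 and (4.1.3). Off $D$, both singular supports equal the conormal bundle of $X$. The form $\nu$ meets this bundle along the zero scheme of $\nu|_X$. That scheme is the reduced point $z$, so the intersection is transversal.

(b) Near $z$, both sheaves are shifts of rank one local systems on $X$. The element $\mathrm{Fr}_z$ acts on their stalks as $\mu$ and as $\mu^{-1}\theta^n=\mu$. So they are isomorphic on the henselization at $z$.

(c) The cycle $CC(F')$ lies over the proper subvariety $X\subset U$. So its intersection number with the zero section equals its intersection number with $\nu$. By (a) and 1.1(ii), that number is $n$, and by 1.1(iii) it is the Euler characteristic of $F'$. Therefore
$$d(F')=\theta^n\,d(j_!L^{-1})=\mu^2\,d(j_!L^{-1}),$$
and
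$$\frac{d(F)}{d(F')}=\frac{d(j_!L)}{d(j_!L^{-1})}\,\mu^{-2}.$$
The right-hand side is the scalar by which $\mathrm{Fr}$ acts on the fiber of $\mathcal K$ at $(f,\tau)$. By our choice it equals $\zeta$. ∎
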